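\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Pillai's problem for Lucas sequences via one linear form]{Pillai's problem for Lucas sequences of the second kind via one linear form in two logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heintze and Ziegler studied the equation $V_n-b^m=c$, where $V_n$ runs through a family of Lucas sequences of the second kind. They showed that the existence of three solutions bounds the indices $n$ and, for a narrower family, the coefficients of the recurrence. We give short proofs of both theorems. Apart from a single application of a lower bound for a linear form in two logarithms, the argument is elementary. It gives smaller bounds and also covers the case $b=2$, $c<0$, which had been excluded.
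\end{abstract}

\maketitle

\section{Introduction}

Let $a,b\geq 2$ be coprime integers. By a theorem of Pillai \cite{Pillai}, every sufficiently large integer $c$ has at most one representation
\begin{equation*}
	c=a^n-b^m
\end{equation*}
with positive exponents. Bennett \cite{Bennett} showed that no $c\geq 1$ has more than two, whatever the bases $a,b\geq 2$ are.

The same question can be asked with linear recurrence sequences in place of the powers. Ddamulira, Luca and Rakotomalala \cite{DLR} answered it for Fibonacci numbers and powers of $2$. Chim, Pink and Ziegler \cite{CPZ} obtained an effective analogue of Pillai's theorem for a large class of pairs of fixed recurrences.

Less is known if one of the sequences is allowed to vary. For the equation
\begin{equation*}
	U_n-b^m=c
\end{equation*}
with a fixed recurrence $U_n$, results uniform in the base are due to Batte, Ddamulira, Kasozi and Luca \cite{BDKL} and to Heintze, Tichy, Vukusic and Ziegler \cite{HTVZ}. Heintze and Ziegler \cite{HZ} treated the opposite situation, in which $b$ is fixed and the recurrence is a variable Lucas sequence of the second kind. Their proof, the only one we know of, applies Matveev's theorem to three different linear forms, one of them in three logarithms. It also needs Carmichael's primitive divisor theorem and a long case analysis.

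The aim of this paper is to show that one linear form in two logarithms is enough. The rest of the work is done by the fact that a non-zero quadratic integer has norm at least $1$ in absolute value.

\section{Notation and main results}

Throughout, $A>0$ and $B$ are coprime integers such that $A^2-4B>0$ and $X^2-AX+B$ is irreducible over $\Q$. These assumptions are also made in the theorems of \cite{HZ}. We put
\begin{equation*}
	\alpha=\frac{A+\sqrt{A^2-4B}}2,\qquad \beta=\frac{A-\sqrt{A^2-4B}}2,\qquad V_n=\alpha^n+\beta^n.
\end{equation*}
Let $b\geq 2$ and $c$ be integers. We say that the equation
\begin{equation}\label{eq:main}
	V_n-b^m=c
\end{equation}
\emph{has three solutions} if it is satisfied by pairs $(n_1,m_1)$, $(n_2,m_2)$, $(n_3,m_3)$ of non-negative integers with $n_1>n_2>n_3\geq 1$.

\begin{theorem}\label{th:n1}
Let $0<\epsilon<1$ and $|B|<A^{2-\epsilon}$. If \eqref{eq:main} has three solutions, then $A<32^{1/\epsilon}$ or
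\begin{equation*}
	n_1<4\cdot 10^{10}\,\frac{\log b}{\epsilon}\,\log\left(10^{10}\,\frac{\log b}{\epsilon}\right).
\end{equation*}
\end{theorem}

If $B$ grows at most linearly with $A$, then the recurrence itself is bounded.

\begin{theorem}\label{th:A}
Let $\kappa\geq 1$ and $|B|<\kappa A$. If \eqref{eq:main} has three solutions, then
\begin{equation*}
	\log A<N\log\max\{4\kappa,8N\},\quad\text{where } N=4.3\cdot 10^{10}\log b\,\log\left(10^{10}\log b\right).
\end{equation*}
\end{theorem}

For $b=2$ and $\kappa=1$ we obtain the following numerical version, with no condition on the sign of $c$.

\begin{corollary}\label{cor:two}
Let $|B|<A$. If $V_n-2^m=c$ has three solutions, then $\log A<2\cdot 10^{13}$. If moreover $A\geq 40$, then $n_1<6.8\cdot 10^{11}$.
\end{corollary}

\begin{remark}
Theorems \ref{th:n1} and \ref{th:A} contain Theorems 1 and 2 of \cite{HZ}, including the explicit constants. Those theorems require in addition that $b\geq 3$ if $c<0$, and the first one requires $n_3\geq 3/(2\epsilon)$. Their bounds are $n_1<C_1$ and $\log A<\max\{C_2,C_3\}$, respectively, with
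\begin{align*}
	C_1&=4.83\cdot 10^{32}\,\epsilon^{-2}(\log b)^4\log^4\left(5.56\cdot 10^{36}\,\epsilon^{-2}(\log b)^4\right),\\
	C_2&=4.35\cdot 10^{10}\log(4\kappa)\log b\,\log\left(5.98\cdot 10^{11}\log b\right),\\
	C_3&=9.41\cdot 10^{9}(\log b)^2\log^2\left(1.4\cdot 10^{36}(\log b)^4\log^4\left(2.23\cdot 10^{37}(\log b)^4\right)\right).
\end{align*}
Our bound for $n_1$ is less than $C_1$ because $\epsilon^{-2}(\log b)^4>\frac14\epsilon^{-1}\log b$, and visibly $N\log(4\kappa)<C_2$. Finally, put $\ell=\log(10^{10}\log b)>22$. Then $8N=34.4\,\ell e^{\ell}<e^{2\ell}$, and since $\log(2.23\cdot 10^{37}(\log b)^4)>10$ we get
\begin{equation*}
	N\log(8N)<8.6\cdot 10^{10}\,\ell^2\log b<9.41\cdot 10^9(\log b)^2(4\ell)^2<C_3.
\end{equation*}
\end{remark}

The paper is organized as follows. Sections \ref{sec:aux} and \ref{sec:matveev} contain two lemmas on $\alpha$ and the one result that we quote. In Section \ref{sec:small} we show by elementary means that three solutions make
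\begin{equation*}
	\Lambda=m_1\log b-n_1\log\alpha
\end{equation*}
about as small as $\alpha^{-\epsilon n_1/10}$. This is the main new step. The resulting upper bound for $\log|\Lambda|$ and Matveev's lower bound are both proportional to $\log\alpha$. So $\log\alpha$ cancels, and Theorem \ref{th:n1} follows at once in Section \ref{sec:n1}. In Section \ref{sec:alpha} we bound $\alpha$ in terms of $n_1$ and $\beta$, again by elementary means, and in Section \ref{sec:A} we deduce Theorem \ref{th:A}.

Several ideas are borrowed. The quantity $\gamma$ below and the way in which Matveev's theorem is applied to $\Lambda$ come from \cite{HZ}. So does the alternative behind Section~\ref{sec:alpha}, namely that $m_2-m_3$ is small or $n_1m_2=n_2m_1$; related eliminations occur in \cite{Bennett,HTVZ}. Estimating a determinant formed from several solutions is the classical way to prove a gap principle (see e.g.\ \cite{Evertse}). Taking the terms of an equation into account one at a time is familiar from \cite{Stewart,CPZ}, where each step costs a linear form in logarithms. Here each step costs only a norm estimate, i.e.\ Liouville's inequality.

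\section{Auxiliary results on the characteristic roots}\label{sec:aux}

We have $\alpha>A/2$ and $\alpha>|\beta|$, hence also $\alpha^2>|B|\geq 1$. No power $\alpha^k$ with $k\geq 1$ is rational, since it differs from its conjugate $\beta^k$. We write
\begin{equation*}
	\mu=\max\{1,|\beta|\}\qquad\text{and}\qquad\gamma=\alpha/\mu.
\end{equation*}

\begin{lemma}\label{lem:gamma}
Let $0<\epsilon<1$, $|B|<A^{2-\epsilon}$ and $A^\epsilon\geq 32$. Then $\gamma>29$ and $\epsilon\log\alpha<1.04\log\gamma$.
\end{lemma}

\begin{proof}
From $|B|<A^2/32$ we get $0.96A<\alpha<1.04A$. Therefore
\begin{equation*}
	\gamma=\min\{\alpha,\alpha^2/|B|\}>0.92A^\epsilon>29.
\end{equation*}
As $29^{0.04}>1.14$, it follows that $\alpha^\epsilon<1.04A^\epsilon<1.14\gamma<\gamma^{1.04}$.
\end{proof}

If $\gamma>29$, then $A\geq\alpha-\mu>28$ and $V_{n+1}-V_n\geq\alpha^n(\alpha-1)-\mu^n(\mu+1)>0$. In this case three solutions of \eqref{eq:main} therefore satisfy $m_1>m_2>m_3$.

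The next lemma is the only place where $\gcd(A,B)=1$ is used.

\begin{lemma}\label{lem:irrational}
Let $A\geq 2$ and let $r>s\geq 1$ be integers. Then $\rho=(\alpha^r-1)/(\alpha^s-1)$ is irrational.
\end{lemma}

\begin{proof}
Note that $\rho>\alpha>1$. Suppose that $\rho\in\Q$. Then
\begin{equation*}
	P(X)=X^r-\rho X^s+\rho-1
\end{equation*}
vanishes at $1$, at $\alpha$ and at the conjugate $\beta$. By Descartes' rule of signs, $1$ and $\alpha$ are the only positive zeros of $P$, and they are simple. Hence $\beta<0$, and $P$ is negative on the interval $(1,\alpha)$. On the other hand, the triangle inequality applied to $\rho\beta^s=\beta^r+(\rho-1)$ gives $P(|\beta|)\geq 0$. Since $|\beta|<\alpha$ and $\beta\neq-1$, we conclude that $-1<\beta<0$. Thus
\begin{equation*}
	\alpha<\rho=\frac{1-\beta^r}{1-\beta^s}\leq\frac{1-\beta}{1-\beta^2}=\frac1{1+\beta}.
\end{equation*}
The positive integer $1+A+B=(1+\alpha)(1+\beta)$ is therefore less than $1+1/\alpha<2$. So $B=-A$, which contradicts $\gcd(A,B)=1$.
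\end{proof}

\section{A lower bound for linear forms in two logarithms}\label{sec:matveev}

We denote by $h$ the absolute logarithmic Weil height. The only values we need are $h(b)=\log b$ and $h(\alpha)=\frac12\log(\alpha\mu)\leq\log\alpha$. The following is \cite[Theorem~2.2]{Matveev} for two logarithms and a real field of degree $2$.

\begin{lemma}[Matveev]\label{lem:matveev}
Let $\zeta_1,\zeta_2>1$ be real algebraic numbers which generate a quadratic field, and let $H_j\geq\max\{2h(\zeta_j),\log\zeta_j,0.16\}$ for $j=1,2$. Let $k_1,k_2$ be integers with $k_2\neq 0$ and $k_1\log\zeta_1+k_2\log\zeta_2\neq 0$. Then
\begin{equation*}
	\log|k_1\log\zeta_1+k_2\log\zeta_2|\geq-6.7\cdot 10^8\,H_1H_2\log(14E),
\end{equation*}
where $E=\max\{|k_1|H_1/H_2,|k_2|\}$.
\end{lemma}

The numbers $6.7\cdot 10^8$ and $14$ are obtained by rounding up Matveev's constants $4\cdot 387072\,e^3\log\left(e^{15.8}\,2^{7.5}\log(2e)\right)$ and $3e\log(2e)$.

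\section{An upper bound for $|\Lambda|$ in terms of $n_1$ and $\gamma$}\label{sec:small}

This section is devoted to the following estimate.

\begin{proposition}\label{prop:small}
If $\gamma>29$ and \eqref{eq:main} has three solutions, then
\begin{equation*}
	|\Lambda|=|m_1\log b-n_1\log\alpha|\leq 4\gamma^{-n_1/10}.
\end{equation*}
\end{proposition}

Put $\eta=\gamma^{-n_1}$. As $n_1\geq 3$, we have $\eta<29^{-3}$, and in particular $16\eta<2\eta^{1/10}$. Further, let
\begin{equation*}
	z=e^{\Lambda}=\frac{b^{m_1}}{\alpha^{n_1}},\qquad x_i=\alpha^{n_i-n_1},\qquad y_i=b^{m_i-m_1}\qquad(i=2,3),
\end{equation*}
so that
\begin{equation}\label{eq:order}
	0<2x_3\leq x_2\leq\tfrac12\qquad\text{and}\qquad 0<2y_3\leq y_2\leq\tfrac12.
\end{equation}
Dividing $V_{n_1}-V_{n_i}=b^{m_1}-b^{m_i}$ by $\alpha^{n_1}$, we obtain
\begin{equation}\label{eq:z}
	|(1-x_i)-z(1-y_i)|=\frac{|\beta^{n_1}-\beta^{n_i}|}{\alpha^{n_1}}\leq 2\eta\qquad(i=2,3).
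\end{equation}
To eliminate $z$ we introduce the determinant
\begin{equation}\label{eq:F}
\begin{split}
	F(x,y)&=(1-x_2)(1-y)-(1-x)(1-y_2)\\
	&=(1-x)(y_2-y)-(1-y)(x_2-x).
\end{split}
\end{equation}
Multiply the expression in \eqref{eq:z} by $1-y_3$ for $i=2$ and by $1-y_2$ for $i=3$, and subtract. This gives
\begin{equation}\label{eq:Fsmall}
	|F(x_3,y_3)|\leq 4\eta.
\end{equation}
In the other direction we have the following bounds.

\begin{lemma}\label{lem:norm}
We have
\begin{equation*}
	|F(x_3,y_3)|\geq\tfrac12(x_3y_3)^2,\qquad|F(x_3,0)|\geq\tfrac12(x_3y_2)^2,\qquad|F(0,y_3)|\geq\tfrac12(x_2y_3)^2.
\end{equation*}
\end{lemma}

\begin{proof}
Write any one of the three claims as $|F(x,y)|\geq\frac12(x_iy_j)^2$. The quotient $(1-x)/(x_2-x)$ equals $\alpha^{n_1-n_2}$ if $x=0$ and $(\alpha^{n_1-n_3}-1)/(\alpha^{n_2-n_3}-1)$ if $x=x_3$. Both numbers are irrational, the second by Lemma \ref{lem:irrational}. Since $(1-y)/(y_2-y)$ is rational, \eqref{eq:F} shows that $F(x,y)\neq 0$. Now consider
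\begin{equation*}
	\xi=\frac{F(x,y)}{x_iy_j}=\frac{y_2-y}{y_j}\cdot\frac1{x_i}-\frac{1-y}{y_j}\cdot\frac{x_2}{x_i}+\frac{1-y_2}{y_j}\cdot\frac{x}{x_i}.
\end{equation*}
The first factors of the three terms are positive integers with sum at most $2/y_j$. Each second factor is $0$ or a power $\alpha^k\leq 1/x_i$ with $k\geq 0$. Hence $\xi$ is a non-zero element of $\Z[\alpha]$, and because $|\beta|<\alpha$ its conjugate satisfies $|\xi'|\leq 2/(x_iy_j)$. The claim follows from $|\xi\xi'|\geq 1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
We first show that
\begin{equation}\label{eq:gap}
	\max\{x_3,y_3\}\leq 2\eta^{1/10}.
\end{equation}
For this we use only \eqref{eq:order}, \eqref{eq:Fsmall} and Lemma \ref{lem:norm}. These are symmetric in the letters $x$ and $y$, since exchanging the letters only changes the sign of $F$. So we may assume that $x_3\geq y_3$. We may also assume that $x_3\geq 16\eta$, as otherwise \eqref{eq:gap} holds. Then \eqref{eq:order}, \eqref{eq:F} and \eqref{eq:Fsmall} give
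\begin{equation*}
	y_2\geq(1-x_3)(y_2-y_3)\geq(1-y_3)(x_2-x_3)-4\eta\geq\tfrac34x_3-\tfrac14x_3=\tfrac12x_3.
\end{equation*}
Since $F(x_3,0)=F(x_3,y_3)+(1-x_2)y_3$, Lemma \ref{lem:norm} and \eqref{eq:Fsmall} yield
\begin{equation*}
	\tfrac18x_3^4\leq|F(x_3,0)|\leq 4\eta+y_3\qquad\text{and}\qquad x_3y_3\leq\sqrt{8\eta}.
\end{equation*}
Consequently
\begin{equation*}
	x_3^5\leq 32\eta x_3+8x_3y_3\leq 8\eta+8\sqrt{8\eta}<32\sqrt\eta,
\end{equation*}
which proves \eqref{eq:gap}.

Now \eqref{eq:z} with $i=3$ shows that
\begin{equation*}
	\tfrac34|z-1|\leq(1-y_3)|z-1|\leq|x_3-y_3|+2\eta\leq\tfrac94\eta^{1/10}.
\end{equation*}
As $x_3<29^{-2}$, it also shows that $z\geq 1-x_3-2\eta>\frac34$. We conclude that
\begin{equation*}
	|\Lambda|=|\log z|\leq\frac{|z-1|}{\min\{1,z\}}\leq 4\eta^{1/10}.\qedhere
\end{equation*}
\end{proof}

\section{The bound for $n_1$}\label{sec:n1}

\begin{proof}[Proof of Theorem \ref{th:n1}]
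Let $A^\epsilon\geq 32$. By Lemma \ref{lem:gamma} we have $\gamma>29$, so Proposition~\ref{prop:small} applies. In particular $|\Lambda|<4$, whence $m_1\log b<2n_1\log\alpha$. Also $\Lambda\neq 0$, since $\alpha^{n_1}$ is irrational. We use Lemma \ref{lem:matveev} with
\begin{equation*}
	(\zeta_1,k_1,H_1)=(b,m_1,2\log b),\qquad(\zeta_2,k_2,H_2)=(\alpha,-n_1,2\log\alpha).
\end{equation*}
Then $E\leq 2n_1$, and a comparison with Proposition \ref{prop:small} gives
\begin{equation*}
	\frac{n_1}{10}\log\gamma\leq\log 4+2.68\cdot 10^9\log b\,\log\alpha\,\log(28n_1).
\end{equation*}
Put $T=10^{10}\epsilon^{-1}\log b$. Since $\log\alpha<1.04\,\epsilon^{-1}\log\gamma$ by Lemma \ref{lem:gamma}, we obtain
\begin{equation}\label{eq:n1}
	n_1<5+2.79\,T\log(28n_1)<2.8\,T\log(28n_1).
\end{equation}
As $\log T>22$, we have $112\log T<T^{3/7}$. Hence $t=4T\log T$ satisfies $\log(28t)<\frac{10}7\log T$, that is, $t/\log(28t)>2.8\,T$. The function $t/\log(28t)$ increases for $t\geq 1$, so \eqref{eq:n1} implies $n_1<4T\log T$.
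\end{proof}

\section{A bound for $\alpha$ in terms of $n_1$ and $\beta$}\label{sec:alpha}

The following proposition needs no hypothesis on the size of $B$.

\begin{proposition}\label{prop:alpha}
If \eqref{eq:main} has three solutions, then $\alpha<15n_1\max\{|\beta|,4n_1\}^{n_1}$.
\end{proposition}

We write $n=n_1\geq 3$ and $M=\mu^n$, and suppose to the contrary that
\begin{equation}\label{eq:large}
	\alpha\geq 15nM\qquad\text{and}\qquad\alpha\geq 15n(4n)^n.
\end{equation}
Then $\gamma>29$, so $m_1>m_2>m_3$. We compare $\alpha$ with $\theta=b^{m_1/n}$ and put $\delta=|\theta^n-\alpha^n|$. For $w>0$ and $0\leq j\leq n$ we have $|w^j-1|\leq|w^n-1|$. With $w=\theta/\alpha$ this reads
\begin{equation}\label{eq:powers}
	|\theta^j-\alpha^j|\leq\delta\alpha^{j-n}\qquad(0\leq j\leq n).
\end{equation}

For $i=1,2$ let
\begin{equation*}
	e_i=\alpha^{n_i}-(b^{m_i}-b^{m_3})=\alpha^{n_3}+\beta^{n_3}-\beta^{n_i}.
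\end{equation*}
Since $2M<\alpha\leq\alpha^{n_3}$, we have $0<e_i<2\alpha^{n_2-1}$. Put
\begin{equation*}
	v=b^{m_2-m_3}-1\geq 1\qquad\text{and}\qquad W=vb^{m_3}=\alpha^{n_2}-e_2,
\end{equation*}
so that $\frac34\alpha^{n_2}<W<\alpha^{n_2}$. In the identity
\begin{equation}\label{eq:sign}
	\theta^n-\alpha^n=b^{m_3}-e_1
\end{equation}
both $b^{m_3}$ and $e_1$ lie strictly between $0$ and $\alpha^{n_2}$. Hence $\delta<\alpha^{n_2}$, and \eqref{eq:powers} gives
\begin{equation}\label{eq:W}
	|\theta^{n_2}-W|\leq\frac\delta\alpha+e_2<3\alpha^{n_2-1}<\frac{4W}\alpha.
\end{equation}
We now derive a contradiction, first for small and then for large $v$.

\subsection{The case $v\leq 4n$}

Here
\begin{equation*}
	b^{m_3}=\frac Wv>\frac{3\alpha^{n_2}}{16n}>2\alpha^{n_2-1}>e_1.
\end{equation*}
Thus $\theta>\alpha$ by \eqref{eq:sign}, and therefore $\theta^{n_2}>W$. It follows that $b^{m_1n_2-m_3n}=(\theta^{n_2}/b^{m_3})^n$ exceeds $v^n\geq 1$. Being a power of $b$, it is then an integer, and so it is at least $v^n+1$. By \eqref{eq:W}, and because $4n/\alpha<1$,
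\begin{equation*}
	1+\frac1{v^n}\leq\left(\frac{\theta^{n_2}}W\right)^n<e^{4n/\alpha}<1+\frac{8n}\alpha.
\end{equation*}
This means $\alpha<8nv^n\leq 8n(4n)^n$, which contradicts \eqref{eq:large}.

\subsection{The case $v>4n$}

Each quotient $\theta^{n_i}/b^{m_i}$ is an integral power of $b^{1/n}$, and $b^{-1/n}\leq 2^{-1/n}\leq 1-\frac1{2n}$ by Bernoulli's inequality. Hence
\begin{equation}\label{eq:discrete}
	\theta^{n_i}=b^{m_i}\qquad\text{or}\qquad|\theta^{n_i}-b^{m_i}|\geq\frac{\max\{\theta^{n_i},b^{m_i}\}}{2n}.
\end{equation}
As $b^{m_2}=W+W/v$ and $\alpha>16n$, Inequality \eqref{eq:W} gives
\begin{equation*}
	|\theta^{n_2}-b^{m_2}|<\left(\frac4\alpha+\frac1v\right)W<\frac{b^{m_2}}{2n},
\end{equation*}
so that $\theta^{n_2}=b^{m_2}$. Next, \eqref{eq:main} implies
\begin{equation*}
	b^{m_i}-\theta^{n_i}=(\theta^n-\alpha^n)-(\theta^{n_i}-\alpha^{n_i})+(\beta^{n_i}-\beta^n)\qquad(i=2,3).
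\end{equation*}
The first bracket has absolute value $\delta$, the second at most $\delta/\alpha$, and the third at most $2M$. For $i=2$ the left hand side vanishes, so $\delta\leq\delta/\alpha+2M$ and hence $\delta\leq 3M$. By \eqref{eq:powers} and \eqref{eq:large} we then have $\theta\geq\alpha-3M>12nM$. For $i=3$ we now get
\begin{equation*}
	|\theta^{n_3}-b^{m_3}|\leq 6M<\frac{\theta^{n_3}}{2n},
\end{equation*}
and \eqref{eq:discrete} shows that $\theta^{n_3}=b^{m_3}$ as well.

Let $g=\min\{n-n_2,n_3\}\geq 1$. Then $\theta^g$ equals $b^{m_1-m_2}$ or $b^{m_3}$, so it is an integer. Since $2g\leq n-n_2+n_3\leq n-1$, we obtain from \eqref{eq:powers} that
\begin{equation*}
	|\theta^g-\alpha^g|\leq 3M\alpha^{-g-1}<1\qquad\text{and}\qquad|\theta^g-\beta^g|<\alpha^g+1+M<2\alpha^g.
\end{equation*}
Thus the norm of the algebraic integer $\theta^g-\alpha^g$ has absolute value less than $6M/\alpha<1$. This forces $\alpha^g=\theta^g$, which is impossible because $\alpha^g$ is irrational. Proposition \ref{prop:alpha} is proved.

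\section{The bound for $A$}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{th:A} and Corollary \ref{cor:two}]
If $A<\max\{\kappa^{20},40\}$, both statements are trivial. Otherwise $|B|<\kappa A\leq A^{1.05}$ and $A^{0.95}>32$. Theorem \ref{th:n1} with $\epsilon=0.95$ then gives
\begin{equation*}
	n_1<4.22\cdot 10^{10}\log b\,\left(\log\left(10^{10}\log b\right)+0.06\right)<N.
\end{equation*}
From $A<2\alpha$ we get $|\beta|=|B|/\alpha<2\kappa$. Proposition \ref{prop:alpha} and the inequality $30N<2^N$ now yield
\begin{equation*}
	A<2\alpha<30N\max\{2\kappa,4N\}^N<\max\{4\kappa,8N\}^N,
\end{equation*}
which is Theorem \ref{th:A}. For $b=2$ we have $N<6.8\cdot 10^{11}$ and $N\log(8N)<2\cdot 10^{13}$, so the choice $\kappa=1$ gives Corollary \ref{cor:two}.
\end{proof}

\end{document}
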